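# Hahn and Meixner polynomials as posterior mixtures on the Kingman simplex, and a characterization of the Poisson–Dirichlet family

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griffiths and Spanò showed that multivariate Hahn polynomials are posterior mixtures of Jacobi polynomials under a Dirichlet prior. We determine all priors on the infinite ranked simplex with this property. They are the two-parameter Poisson–Dirichlet laws, the point masses and the mixtures of the two trivial partitions. No regularity or support condition is needed. Unless the homozygosity is deterministic, it is enough that its posterior mean be affine in the sample homozygosity for infinitely many sample sizes. We also give explicit Jacobi and Hahn polynomials for the whole two-parameter family, and the corresponding classification for Laguerre and Meixner polynomials.

## 1. Introduction

Let $X$ be a random vector of frequencies, and let $\Pi_N$ record the counts in a sample of size $N$ from $X$. We study the map

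$$f\longmapsto \mathbb E[f(X)\mid \Pi_N].$$

Griffiths and Spanò [7, Proposition 5.2] proved that, for a finite-dimensional Dirichlet prior, this map sends orthogonal polynomials for $X$ to orthogonal polynomials of the same degree for $\Pi_N$. They obtained Meixner from Laguerre polynomials in the same way. Their infinite-dimensional constructions concern size-biased frequencies and do not include a posterior mixture theorem.

Here $X$ is an arbitrary random point of the infinite ranked simplex, and $\Pi_N$ is the unlabelled sample partition. We will

1. write down Jacobi polynomials for the Poisson–Dirichlet law $\mathrm{PD}(\sigma,\theta)$, their posterior mixtures and a dual basis (Section 3);
2. find every prior for which the posterior mixture theorem holds (Theorem 4.1, the main result);
3. solve the same problem for Poisson sampling (Section 5).

Much of the direct half has close precedents. Kernel polynomials for $\mathrm{PD}(0,\theta)$ and the Ewens formula are in [8]; for two parameters see [6]. The preservation of degree under $\mathrm{PD}(\sigma,\theta)$ is implicit in Petrov's analysis of up/down chains [13], and Meixner functions on the Kingman graph are in [14]. Formula (3.1) continues Xu's monic polynomials on the simplex [16] in the dimension, a method used by Olshanski [12]. Bissiri, Corradin and Ongaro [2] observed that the Poisson–Dirichlet posterior mean of the homozygosity is affine in its unbiased estimator.

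The converse is, to our knowledge, new. It is a counterpart for partitions of the Diaconis–Ylvisaker characterization of conjugate priors [3]. For labelled observations, related questions on Hoeffding decompositions are treated in [4, 5]. Zabell's characterization of the Poisson–Dirichlet family [17] (see also [1]) prescribes what each predictive probability may depend on. Our condition (d) below concerns just one scalar posterior mean, with unspecified coefficients, along an arbitrary infinite set of sample sizes.

## 2. Distributions on the Kingman simplex

We write $a_{(n)}$ and $a_{[n]}$ for rising and falling factorials. A partition $\lambda$ has size $|\lambda|$ and $\ell(\lambda)$ parts. A vector of nonnegative integers is identified with the partition formed by its nonzero entries.

### 2.1. Polynomials and sampling

The Kingman simplex is the compact space $\nabla=\{x_1\ge x_2\ge\dots\ge0:\sum x_i\le1\}$. Put $\varphi_1=1$ and $\varphi_k=\sum_i x_i^k$ for $k\ge2$. The function $\varphi_2$ is the *homozygosity*. The $\varphi_k$ generate an algebra $\mathcal P$ of continuous functions that separates points.

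Let $\Lambda_n$ be the space of homogeneous symmetric functions of degree $n$. Setting $\varphi_1=1$ identifies it with a subspace $\mathcal P_n\subset\mathcal P$, the polynomials of degree at most $n$. A basis is given by the images $P_\lambda$, $|\lambda|=n$, of

$$\sum_{i_1,\dots,i_\ell\ \text{distinct}}x_{i_1}^{\lambda_1}\cdots x_{i_\ell}^{\lambda_\ell}.$$

Let $\nu_x$ give mass $x_i$ to $i\in\{1,2,\dots\}$ and spread the remaining mass uniformly on a separate interval. The ties in an i.i.d. sample of size $N$ from $\nu_x$ form a set partition, whose block sizes we call $\Pi_N$. Each set partition with block sizes $\lambda$ has probability $P_\lambda(x)$ [11, 15].

For $f\in\mathcal P_n$ and $N\ge n$ there is a unique function $U_Nf$ with $\mathbb E_x[U_Nf(\Pi_N)]=f(x)$ for all $x$. It is a $U$-statistic of order $n$, and

$$U_NP_\eta(\lambda)=\frac{\lambda_{[\eta]}}{N_{[|\eta|]}},\qquad \lambda_{[\eta]}:=\sum_{i_1,i_2,\dots\ \text{distinct}}\ \prod_a(\lambda_{i_a})_{[\eta_a]} .$$

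Thus $U_N\mathcal P_n$ consists of the symmetric polynomials of degree at most $n$ in the block sizes.

Now let $X$ have law $\mu$, and put $p(\lambda)=\mathbb EP_\lambda(X)$. These numbers determine $\mu$ and satisfy

$$p(\lambda)=p(\lambda,1)+\sum_{i\le\ell(\lambda)}p(\lambda+e_i).\tag{2.1}$$

The *posterior mixture* of $f$ is $T_Nf(\lambda)=\mathbb E[f(X)\mid\Pi_N=\lambda]=\mathbb E[fP_\lambda]/p(\lambda)$. Identities between functions of $\Pi_N$ are understood almost surely. By conditioning,

$$\mathbb E[T_Nf\cdot U_Ng]=\mathbb E[fg],\qquad g\in\mathcal P_N.\tag{2.2}$$

Define the *Jacobi space* $\mathcal J_n=\mathcal P_n\ominus\mathcal P_{n-1}$ in $L^2(\mu)$, and the *Hahn space* $\mathcal H_{n,N}=U_N\mathcal P_n\ominus U_N\mathcal P_{n-1}$ in $L^2$ of the law of $\Pi_N$.

**Definition 2.1.** The prior $\mu$ has the *Hahn property at $N$* if $T_N\mathcal J_n\subset\mathcal H_{n,N}$ for all $n\le N$.

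By (2.2), $T_N\mathcal J_n$ is always orthogonal to $U_N\mathcal P_{n-1}$. The Hahn property is therefore equivalent to $T_N\mathcal P_n\subset U_N\mathcal P_n$ for all $n\le N$.

### 2.2. The two-parameter family

Suppose that $0\le\sigma<1$ and $\theta>-\sigma$, or that $\sigma<0$ and $\theta=K|\sigma|$ for an integer $K\ge2$. The law $\mathrm{PD}(\sigma,\theta)$ is defined by the Ewens–Pitman formula [15]

$$p(\lambda)=\frac{w_\lambda}{\theta_{(|\lambda|)}},\qquad w_\lambda=\prod_{j=0}^{\ell(\lambda)-1}(\theta+j\sigma)\prod_i(1-\sigma)_{(\lambda_i-1)},\tag{2.3}$$

with the common factor $\theta$ cancelled. For $\sigma<0$ it is the ranked symmetric Dirichlet law on $K$ points.

For vectors $0\le r\le\eta$, ordered componentwise, set

$$c(\eta,r)=\frac{w_\eta}{w_r}\prod_a\binom{\eta_a}{r_a}.$$

After cancellation this is a polynomial in $(\sigma,\theta)$. Vandermonde's convolution gives

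$$\sum_{s\le r\le\eta,\ |r|=|s|+j}c(\eta,r)c(r,s)=\binom{|\eta|-|s|}{j}c(\eta,s).\tag{2.4}$$

**Lemma 2.2.** *Under $\mathrm{PD}(\sigma,\theta)$, for $|\lambda|=N\ge1$ and $|\eta|=n$,*

$$T_NP_\eta(\lambda)=\frac1{(\theta+N)_{(n)}}\sum_{r\le\eta}c(\eta,r)\lambda_{[r]}.\tag{2.5}$$

*Proof.* After multiplication by $p(\lambda)$, both sides are rational in $(\sigma,\theta)$. It therefore suffices to take $\sigma=-\alpha<0$ and $\theta=K\alpha$ with $K$ large. Up to ranking, the posterior is then Dirichlet with parameters $\alpha+\lambda_i$, $i\le K$, where $\lambda$ is padded with zeros. So

$$(\theta+N)_{(n)}T_NP_\eta(\lambda)=\sum_{\text{distinct }i_a\le K}\ \prod_a(\alpha+\lambda_{i_a})_{(\eta_a)}.$$

Insert $(\alpha+k)_{(b)}=\sum_r\binom br k_{[r]}(\alpha+r)_{(b-r)}$ in each factor. The indices $i_a$ with $r_a=0$ can be chosen in $(K-\ell(r))_{[\ell(\eta)-\ell(r)]}$ ways. Collecting factors gives (2.5). ∎

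### 2.3. Hoeffding's expansion

Let $h$ be bounded with $\nu_x(h)=0$. Define $f(x^h)$ by substituting $\sum_ix_i^j(1+h(i))^j$ for $\varphi_j$, $j\ge2$. If $h\ge-1$, this is the value of $f$ at the ranked atoms $x^h$ of $(1+h)\nu_x$. For $f\in\mathcal P_n$,

$$f(x^h)=\sum_{s=0}^n\frac1{s!}\langle D^sf(x),h^{\otimes s}\rangle,$$

where the kernels $D^sf(x)\in L^2(\nu_x^{\otimes s})$ are symmetric and centred in each variable. Indeed, $D^sf(x)$ is $n_{[s]}$ times the $s$th Hoeffding projection of the kernel of $U_Nf$. Hoeffding's covariance formula [9] becomes

$$\mathbb E_x[U_Nf\cdot U_Ng]=\sum_{s\ge0}\frac{\langle D^sf(x),D^sg(x)\rangle}{s!\,N_{[s]}},\qquad f,g\in\mathcal P_N.\tag{2.6}$$

The left side belongs to $\mathcal P$ for each $N$, and the functions $1/N_{[s]}$ of $N$ are linearly independent. Hence each inner product in (2.6) belongs to $\mathcal P$.

## 3. Jacobi and Hahn polynomials for the Poisson–Dirichlet distribution

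In this section $\mu=\mathrm{PD}(\sigma,\theta)$ and $\rho_{n,N}=N_{[n]}/(\theta+N)_{(n)}$. Note that $\mathcal J_0$ consists of the constants and $\mathcal J_1=\{0\}$.

**Proposition 3.1.** *For $|\eta|=n\ge2$, the orthogonal projection of $P_\eta$ on $\mathcal J_n$ is*

$$J_\eta=\sum_{r\le\eta}\frac{(-1)^{n-|r|}c(\eta,r)}{(\theta+n-1+|r|)_{(n-|r|)}}\,P_r.\tag{3.1}$$

*For $N\ge n$, its posterior mixture is*

$$T_NJ_\eta=\rho_{n,N}\,U_NJ_\eta.\tag{3.2}$$

*Moreover, $T_N$ maps $\mathcal J_n$ onto $\mathcal H_{n,N}$, and $\mathbb E[T_Nf\cdot T_Ng]=\rho_{n,N}\mathbb E[fg]$ for $f,g\in\mathcal J_n$.*

*Proof.* Let $N\ge1$, and apply (2.5) to (3.1). Write $k=|s|$ and $a=n-k$. By (2.4), the coefficient of $c(\eta,s)\lambda_{[s]}$ in $T_NJ_\eta(\lambda)$ is

$$\sum_{j=0}^a\frac{(-1)^{a-j}\binom aj}{(\theta+n-1+k+j)_{(a-j)}(\theta+N)_{(k+j)}}=\frac{(-1)^a\,(N-k)_{[a]}}{(\theta+n-1+k)_{(a)}(\theta+N)_{(n)}}.$$

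Here we used the Chu–Vandermonde evaluation of ${}_2F_1(-a,\theta+n-1+k;\theta+N+k;1)$.

If $N=n-1$, this coefficient vanishes for $k<n$, while $\lambda_{[s]}=0$ for $k=n$. So $J_\eta\perp\mathcal P_{n-1}$. Since $J_\eta-P_\eta\in\mathcal P_{n-1}$, the first claim follows.

If $N\ge n$, then $(N-k)_{[a]}=N_{[n]}/N_{[k]}$, which gives (3.2). The remaining claims follow from (2.2) and (3.2), because the constants and the $J_\eta$ with $2\le|\eta|\le n$ span $\mathcal P_n$. ∎

Polynomials (3.1) of equal degree need not be orthogonal. We do not have a closed-form orthogonal basis of $\mathcal J_n$, but there is an explicit biorthogonal pair.

Order the set partitions of $\{1,\dots,n\}$ by refinement, and use them as indices through their block sizes. Let $\kappa$ be a partition of $n$ with no part equal to $1$. Fix one of the $d_\kappa$ set partitions $B$ with block sizes $\kappa$, and put

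$$J^\circ_\kappa=\sum_{A\ge B}J_A,\qquad J^*_\kappa=\frac{d_\kappa}{\rho_{n,n}}\sum_{A\le B}\operatorname{M\ddot ob}(A,B)\frac{P_A}{p(A)}.$$

Here $\operatorname{M\ddot ob}(A,B)=\prod_{b\in B}(-1)^{n_b-1}(n_b-1)!$, where $n_b$ counts the blocks of $A$ inside $b$.

**Proposition 3.2.** *For $\sigma\ge0$, the families $\{J^\circ_\kappa\}$ and $\{J^*_\kappa\}$ are dual bases of $\mathcal J_n$. Every $f\in L^2(\mu)$ has the expansion*

$$f=\mathbb Ef+\sum_{n\ge2}\ \sum_{|\kappa|=n}\mathbb E[fJ^*_\kappa]\,J^\circ_\kappa .$$

*Proof.* The product $\varphi_C=\prod_{b\in C}\varphi_{|b|}$ equals $\sum_{A\ge C}P_A$. So $J^\circ_\kappa$ is the projection of $\varphi_\kappa$ on $\mathcal J_n$, and these projections span $\mathcal J_n$.

Also, $U_n\varphi_C(A)$ is the proportion of permutations $s$ with $sC\le A$. Möbius inversion then gives

$$\mathbb E[U_nJ^*_\kappa\cdot U_n\varphi_C]=\rho_{n,n}^{-1}\,\mathbb I(C\text{ has block sizes }\kappa).$$

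The $\varphi_C$ for which $C$ has a singleton span $\mathcal P_{n-1}$. Hence $U_nJ^*_\kappa\in\mathcal H_{n,n}$, and $J^*_\kappa\in\mathcal J_n$ by Proposition 3.1. Now (2.2) and (3.2) yield $\mathbb E[J^*_\kappa J^\circ_\eta]=\delta_{\kappa\eta}$. Completeness follows from the Stone–Weierstrass theorem. ∎

## 4. Priors whose posterior mixtures are Hahn polynomials

**Theorem 4.1.** *For a probability measure $\mu$ on $\nabla$, the following are equivalent.*

- **(a)** *$\mu$ has the Hahn property at every $N$.*
- **(b)** *For each $n$ and $f\in\mathcal P_n$, we have $T_Nf\in U_N\mathcal P_n$ for infinitely many $N$.*
- **(c)** *$\mu$ is a law $\mathrm{PD}(\sigma,\theta)$, a point mass, or a mixture of the point masses at $(0,0,\dots)$ and $(1,0,\dots)$.*

*If $\varphi_2(X)$ is not almost surely constant, they are also equivalent to:*

- **(d)** *For infinitely many $N$, $\mathbb E[\varphi_2(X)\mid\Pi_N=\lambda]$ is an affine function of $\sum_i\lambda_i^2$.*

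Proposition 3.1 proves (a) for $\mathrm{PD}(\sigma,\theta)$, and point masses are trivial. For the two-point mixtures, every polynomial is almost surely affine in $\varphi_2$, and $T_N\varphi_2=U_N\varphi_2$ for $N\ge2$. Thus (c) implies (a). Clearly (a) implies (b), and (b) implies (d). Propositions 4.2 and 4.3 supply the remaining implications.

### 4.1. Random homozygosity

**Proposition 4.2.** *If $\operatorname{Var}\varphi_2(X)>0$ and (d) holds, then $\mu$ is a law $\mathrm{PD}(\sigma,\theta)$ or one of the two-point mixtures in (c).*

*Proof.* Write $m=\mathbb E\varphi_2\in(0,1)$, $v=\operatorname{Var}\varphi_2$ and $C(f)=\operatorname{Cov}(\varphi_2,f)$.

*Step 1: two moment identities.* On symmetric functions, before setting $\varphi_1=1$, consider $V=\sum x_i^2\partial_i$ and $W=\sum x_i^2\partial_i^2$. They act by

$$VP_\lambda=\sum_i\lambda_iP_{\lambda+e_i},\qquad WP_\lambda=\sum_i\lambda_i(\lambda_i-1)P_\lambda.$$

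It follows that $N_{[2]}\mathbb E_x[U_N\varphi_2\cdot U_NF]=WF(x)$ for $F\in\Lambda_N$. Take $F=\varphi_1^jf$ with $f\in\Lambda_n$ and $j=N-n$. At $\varphi_1=1$ we have $WF=Wf+2jVf+j(j-1)\varphi_2f$. Rearranging,

$$\mathbb E_x[U_N\varphi_2\cdot U_Nf]=\varphi_2f+\frac{2(N-1)\Gamma f+\Delta f}{N_{[2]}},\tag{4.1}$$

where

$$\Gamma f=Vf-n\varphi_2f,\qquad \Delta f=Wf-2(n-1)Vf+n_{[2]}\varphi_2f.$$

By (4.1), $\Gamma$ and $\Delta$ are well-defined linear maps on $\mathcal P$, independent of the choice of $n$.

For the sample sizes in (d) we have $T_N\varphi_2-m=r_N(U_N\varphi_2-m)$ for some constant $r_N$. By (2.2),

$$C(f)=r_N\operatorname{Cov}(U_N\varphi_2,U_Nf),$$

and $r_N\ne0$ because $v>0$. If $C(f)=0$, then (4.1) gives $2(N-1)\mathbb E\Gamma f+\mathbb E\Delta f=0$ for infinitely many $N$, so both expectations vanish. Hence there are constants $\gamma,\delta$ with

$$\mathbb E\Gamma f=\gamma C(f),\qquad \mathbb E\Delta f=\delta C(f),\qquad f\in\mathcal P.$$

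Since $\varphi_2^2\le\varphi_3\le\varphi_2^{3/2}$,

$$\Gamma\varphi_2=2(\varphi_3-\varphi_2^2)\ge0,\qquad \Delta\varphi_2=2(\varphi_2-2\varphi_3+\varphi_2^2)\ge2\varphi_2(1-\sqrt{\varphi_2})^2.\tag{4.2}$$

Therefore $\gamma,\delta\ge0$. Put $\varepsilon=\delta-\gamma(\gamma+1)$ and

$$q_n=\delta+(n-1)(n+2\gamma)=(n+\gamma-1)(n+\gamma)+\varepsilon,$$

which is positive for $n\ge2$. For $f\in\Lambda_n$ the two identities become

$$\mathbb EVf=nm\,\mathbb Ef+(n+\gamma)C(f),\qquad \mathbb EWf=n_{[2]}m\,\mathbb Ef+q_nC(f).\tag{4.3}$$

*Step 2: $\varepsilon=0$.* Write $m_k=\mathbb E\varphi_k$, $m_{jk}=\mathbb E[\varphi_j\varphi_k]$ and $C_3=C(\varphi_3)$. Taking $f=\varphi_2$ and $f=\varphi_3$ in (4.3) gives

$$q_2v=2m(1-m),\qquad m_3=m^2+\tfrac{\gamma+2}2v,$$

$$q_3C_3=6(1-m)m_3,\qquad m_4=mm_3+\tfrac{\gamma+3}3C_3.$$

Next take $f=\varphi_2^2$, for which $Vf=4\varphi_3\varphi_2$ and $Wf=4\varphi_2^2+8\varphi_4$. Eliminating $C(f)$ from (4.3),

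$$(\gamma+4)\big[(1-3m)m_{22}+2m_4\big]=q_4(m_{32}-mm_{22}).$$

Substitute $m_{22}=m_3-\gamma v/2$, $m_{32}=mm_3+C_3$, the formula for $m_4$, and $(1-m)m_3=q_3C_3/6$. With $y=1+m\gamma$, the result is

$$\frac{C_3}6\big[\gamma(\gamma+3)(\gamma+4)+(\gamma-2)\varepsilon\big]=\frac{\gamma v}2\big[(\gamma+4)y+m\varepsilon\big].$$

The formulas for $v$, $m_3$ and $C_3$ also give $C_3/6=(v/2)[(\gamma+2)y+m\varepsilon]/q_3$. Hence

$$\big[(\gamma+2)y+m\varepsilon\big]\big[\gamma(\gamma+3)(\gamma+4)+(\gamma-2)\varepsilon\big]-\gamma\big[(\gamma+2)(\gamma+3)+\varepsilon\big]\big[(\gamma+4)y+m\varepsilon\big]=0.$$

The left side factors as

$$-2\varepsilon\big[2+2\gamma(1-m)+m\delta\big].$$

The bracket is positive, so $\varepsilon=0$.

*Step 3: identification of $\mu$.* If $\gamma=0$, then $\delta=0$. By (4.2), $\varphi_2\in\{0,1\}$ almost surely, which is the two-point case.

Otherwise set $\theta=\gamma-1$ and $\sigma=1-m\gamma$. Then $\theta>-1$, $\sigma<1$ and $\theta+\sigma>0$. Eliminating $C(f)$ from (4.3) with $f=P_\lambda$ gives

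$$(\theta+|\lambda|)\sum_i\lambda_i\,p(\lambda+e_i)=p(\lambda)\sum_i\lambda_i(\lambda_i-\sigma).\tag{4.4}$$

Expression (2.3) solves (2.1) and (4.4), with value $1$ at $\lambda=(1)$. We claim that the solution is unique.

Suppose the difference $d$ of two solutions vanishes at size $n\ge1$. Then, for $|\lambda|=n$,

$$d(\lambda,1)+\sum_id(\lambda+e_i)=0,\qquad\sum_i\lambda_i\,d(\lambda+e_i)=0.$$

If $d$ does not vanish at size $n+1$, choose $\kappa$ of that size with $d(\kappa)\ne0$. Choose it with the fewest parts and, subject to that, with its smallest part as small as possible. Let $\lambda$ be obtained by lowering this smallest part by one. If the part was $1$, the first equation gives $d(\kappa)=0$. Otherwise the second equation does. This contradiction proves the claim.

Thus $p$ is given by (2.3). If $\sigma<0$, nonnegativity of every $p(1,\dots,1)$ forces $\theta=K|\sigma|$ for an integer $K\ge2$. ∎

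### 4.2. Constant homozygosity

When $\varphi_2$ is constant, condition (d) is empty and a different argument is needed. We show that the limits of posterior mixtures are constant in directions normal to the support, and then that every direction is normal.

**Proposition 4.3.** *If $\varphi_2(X)=m$ almost surely and (b) holds, then $\mu$ is a point mass.*

*Proof.* The case $m=0$ is trivial, so let $m>0$. Let $S$ be the support of $\mu$, and $I\subset\mathcal P$ the ideal of polynomials vanishing on $S$. Let $\mathcal A$ be the linear space of all $F\in\mathcal P$ such that

$$F(x^{D\psi(x)})=F(x)\qquad\text{for all }x\in S,\ \psi\in I.\tag{4.5}$$

*Step 1: $\mathcal P=\mathcal A+I$.* Fix $f\in\mathcal P_n$. Along an infinite sequence of $N$, write $T_Nf=U_Ng_N$ with $g_N\in\mathcal P_n$. Let

$$\Xi=\{x^h:\ x\in S,\ h\ge-1\text{ bounded},\ \nu_x(h)=0\}.$$

If $\xi=x^h\in\Xi$ and $P_\lambda(\xi)>0$, then $P_\lambda(x)>0$, and so $p(\lambda)>0$. It follows that

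$$|g_N(\xi)|=|\mathbb E_\xi T_Nf|\le\|f\|_\infty,\qquad\xi\in\Xi.$$

A polynomial $g$ vanishing on $\Xi$ has $D^sg=0$ on $S$ for all $s$, so $U_Ng=0$ almost surely by (2.6). We may therefore choose the $g_N$ in a fixed complement, within $\mathcal P_n$, of the space of such polynomials. On this complement the supremum over $\Xi$ is a norm. Along a subsequence, then, $g_N\to F\in\mathcal P_n$.

By (2.2) and (2.6), for $\chi\in\mathcal P$ and large $N$ in this subsequence,

$$\mathbb E[f\chi]=\sum_{j=0}^n\frac{\mathbb E\langle D^jg_N,D^j\chi\rangle}{j!\,N_{[j]}}.\tag{4.6}$$

Letting $N\to\infty$ with $\chi=f-F$ shows that $f-F\in I$.

Next take $\chi=g\psi^s$ with $g\in\mathcal P$, $\psi\in I$ and $s\ge1$. On $S$ we have $D^j\chi=0$ for $j<s$, and $D^s\chi=s!\,g\,(D\psi)^{\otimes s}$. The left side of (4.6) is zero. Multiplying by $N^s$ and passing to the limit,

$$\mathbb E\big[g\,\langle D^sF,(D\psi)^{\otimes s}\rangle\big]=0.$$

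On $S$ this inner product equals the polynomial $\langle D^sF,D^s(\psi^s)\rangle/s!$. Choosing $g$ to be that polynomial shows that it vanishes on $S$. As this holds for every $s\ge1$, we obtain $F\in\mathcal A$.

*Step 2: $DF(x)=0$ for $F\in\mathcal A$ and $x\in S$.* Let $u(z)=\nu_x(\{z\})$, so that $\nu_x(u)=m$. Since $D\varphi_j(x)=j(u^{j-1}-\varphi_j(x))$, the space $\mathcal G=\{Df(x):f\in\mathcal P\}\subset L^2(\nu_x)$ consists of all centred polynomials in $u$. Put

$$\mathcal N=\{D\psi(x):\psi\in I\},\qquad\mathcal T=\{\tau\in\mathcal G:\tau\perp\mathcal N\}.$$

Because $\varphi_2-m\in I$, the function $\omega=u-m$ lies in $\mathcal N$.

For real $t$, let $\tau_t\in\mathcal G$ be the gradient of $h\mapsto F(x^h)$ at $h=t\omega$. By the chain rule,

$$\tau_t=\pi_t\big(u(1+t\omega)\big)-c_t,\qquad \pi_t(a)=\sum_{j\ge2}j\,\frac{\partial F}{\partial\varphi_j}(x^{t\omega})\,a^{j-1},\tag{4.7}$$

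where $c_t$ is a centring constant. By (4.5), $F(x^h)$ is constant for $h\in\mathcal N$. So $\tau_t$ is a polynomial in $t$ with coefficients in $\mathcal T$.

Define $Q_t(y)$ by substituting $\sum_iy_i^j(1+t(y_i-m))^j$ for $\varphi_j$ in $F$, and then subtracting $F(y)$. This is a polynomial, and it lies in $I$ by (4.5). Hence $\langle DQ_t(x),\tau\rangle=0$ for $\tau\in\mathcal T$.

The derivative of $a\mapsto a(1+t(a-m))$ is $1+t(2a-m)$. Moreover, $\tau$ is orthogonal to $1$ and $u$, so the centring constants drop out. We obtain

$$\big\langle(1+t(2u-m))\tau_t,\tau\big\rangle=\langle\tau_0,\tau\rangle,\qquad\tau\in\mathcal T.\tag{4.8}$$

Suppose that $\tau_t=\sum_{j\le d}t^j\tau^{(j)}$ with $d\ge1$ and $\tau^{(d)}\ne0$. The coefficient of $t^{d+1}$ in (4.8) shows that $(2u-m)\tau^{(d)}\perp\mathcal T$. The coefficient of $t^d$, with $\tau=\tau^{(d)}$, then gives

$$\|\tau^{(d)}\|^2=-\langle\tau^{(d-1)},(2u-m)\tau^{(d)}\rangle=0.$$

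This is a contradiction, so $\tau_t=\tau_0$ for all real $t$.

The function $u$ takes countably many values. Let $a<x_1$ be a value taken with positive probability. Then $x_1>m$, so we may set $t=-1/(x_1+a-m)$. For this $t$,

$$x_1(1+t(x_1-m))=a(1+t(a-m)).$$

By (4.7), $\tau_0=\tau_t$ has the same value on $\{u=a\}$ as on $\{u=x_1\}$. Thus $\tau_0$ is almost surely constant. Being centred, $\tau_0=DF(x)$ is zero.

*Step 3: $S$ is finite.* Steps 1 and 2 give $\mathcal N=\mathcal G$. Therefore $F(x^h)=F(x)$ for all $F\in\mathcal A$ and $h\in\mathcal G$.

Take $1+h=u^M/\varphi_{M+1}(x)$ and let $M\to\infty$. Then $x^h$ tends to the uniform distribution on $k(x)$ points, where $k(x)$ is the multiplicity of $x_1$. So $F(x)$ depends only on $k(x)$.

By Step 1, $\mathcal A$ separates the points of $S$. Also $k(x)\le1/m$, because $x_1\ge m$. Hence $S$ is finite.

*Step 4: $S$ is a single point.* Suppose not. Choose $f\in\mathcal P_n$ equal to $1$ at one point of $S$ and $0$ at the others, and put

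$$\mathcal R_N=\mathbb E\big(f(X)-T_Nf(\Pi_N)\big)^2.$$

Every point of $S$ gives positive probability to the one-block partition, so $\mathcal R_n>0$. Whenever $T_Nf=U_Ng$ with $g\in\mathcal P_n$, formula (2.6) gives

$$\mathcal R_N=\mathbb E(f-g)^2+\sum_{s=1}^n\frac{\mathbb E\|D^sg\|^2}{s!\,N_{[s]}}\ \ge\ N^{-n}\,\mathbb E(f-U_ng)^2\ \ge\ N^{-n}\mathcal R_n.$$

On the other hand, Hoeffding's inequality for bounded $U$-statistics [10] gives $\mathbb P_x(|U_Nf-f(x)|\ge\frac12)\le2e^{-cN}$, with $c>0$ depending only on $f$. Comparing $T_Nf$ with the estimator $\mathbb I(U_Nf>\frac12)$ shows that $\mathcal R_N\le2e^{-cN}$. The two bounds cannot both hold for infinitely many $N$. ∎

This completes the proof of Theorem 4.1.

**Remark 4.4.** The hypotheses cannot be reduced in either of the two obvious ways. Every prior on a level set of $\varphi_2$ satisfies (d), so the variance condition attached to (d) is needed. Also, the Hahn property at all $N\le N_0$ depends only on the moments of degree at most $2N_0$. By Carathéodory's theorem, some finitely supported prior shares these moments with $\mathrm{PD}(\sigma,\theta)$. Thus no finite set of sample sizes suffices.

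## 5. Laguerre and Meixner polynomials

Let $Y=(G,X)$, where $G>0$ is a total mass with all moments finite. No independence is assumed. Polynomials in $Y$ of degree at most $n$ are linear combinations of the functions $P_\eta(Y):=G^{|\eta|}P_\eta(X)$ with $|\eta|\le n$.

Given $Y$, draw a sample of $\mathrm{Poisson}(G)$ size from $\nu_X$, with partition $\Pi$. Then $\mathbb E[\Pi_{[\eta]}\mid Y]=P_\eta(Y)$.

Say that $Y$ has the *Meixner property* if the posterior mean of every polynomial of degree $n$ is a symmetric polynomial of degree at most $n$ in the block sizes of $\Pi$. As in Section 2.1, this says that posterior mixtures of orthogonal polynomials are orthogonal polynomials of the same degree.

**Corollary 5.1.** *$Y$ has the Meixner property if and only if $G$ and $X$ are independent and one of the following holds.*

- **(i)** *$X\sim\mathrm{PD}(\sigma,\theta)$ with $\theta>0$, and $G$ is gamma with shape $\theta$ and some scale $\beta$.*
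- **(ii)** *$X$ is deterministic, and $G$ is gamma or constant.*

*In case (i), the polynomials $L_\eta=\sum_{r\le\eta}(-\beta)^{|\eta|-|r|}c(\eta,r)P_r(Y)$ satisfy*

$$\mathbb E[L_\eta L_\kappa]=\delta_{\eta\kappa}\,\beta^{2|\eta|}w_\eta\,\eta_{[\eta]},$$

$$\mathbb E[L_\eta\mid\Pi=\lambda]=\Big(\frac\beta{1+\beta}\Big)^{|\eta|}\sum_{r\le\eta}(-\beta)^{|\eta|-|r|}c(\eta,r)\lambda_{[r]}.$$

*Proof.* Assume the Meixner property. In degree one it says that $\mathbb E[G\mid\Pi]=a+b|\Pi|$, that is,

$$\mathbb E[G^{N+1}e^{-G}f(X)]=(a+bN)\,\mathbb E[G^Ne^{-G}f(X)],\qquad f\in\mathcal P_N.\tag{5.1}$$

Taking $f=1$ gives $a>0$ and $b\ge0$. It also determines the normalized moments of the law of $G$ weighted by $e^{-G}$. This weighted law has exponential moments, so $G$ is gamma with shape $a/b$ if $b>0$, and constant if $b=0$.

For $f\in\mathcal P_n$, (5.1) gives a constant $c_f$ with $\mathbb E[G^Ne^{-G}(f(X)-c_f)]=0$ for all $N\ge n$. The same moment argument yields $\mathbb E[f(X)\mid G]=c_f$. So $G$ and $X$ are independent, and for $|\lambda|=N$,

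$$\mathbb E[G^nf(X)\mid\Pi=\lambda]=T_Nf(\lambda)\prod_{j=0}^{n-1}\big(a+b(N+j)\big).\tag{5.2}$$

Hence the law of $X$ satisfies Theorem 4.1(a).

Suppose $X$ is not deterministic. For $N\ge2$, the coefficient of $\sum\lambda_i^2$ in the posterior mean of $G^2\varphi_2(X)$ is

$$\frac{(a+bN)(a+bN+b)}{(\theta+N)(\theta+N+1)},$$

where $\theta=-1$ in the two-point case. The Meixner property requires this to be independent of $N$. This forces $b>0$ and $\theta=a/b>0$, which is case (i).

Conversely, (5.2) proves the property in case (ii). In case (i) we have $b=\beta/(1+\beta)$ and $a=b\theta$. Then (2.5) and (5.2) give

$$\mathbb E[P_\eta(Y)\mid\Pi=\lambda]=b^{|\eta|}\sum_{r\le\eta}c(\eta,r)\lambda_{[r]}.$$

This proves the Meixner property. The formula for the posterior mean of $L_\eta$ follows from (2.4) and $b-\beta=-\beta b$.

Finally, (2.3) and (2.5) give

$$\mathbb E[P_\eta(Y)P_\kappa(Y)]=\beta^{|\eta|+|\kappa|}w_\kappa\sum_{r\le\eta}c(\eta,r)\kappa_{[r]}.$$

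By (2.4), $\mathbb E[L_\eta P_\kappa(Y)]=\beta^{|\eta|+|\kappa|}w_\kappa\,\kappa_{[\eta]}$. For $|\kappa|\le|\eta|$ this vanishes unless $\kappa=\eta$, which proves the orthogonality relation. ∎

## References

[1] Bacallado, S., Battiston, M., Favaro, S. and Trippa, L. (2017). Sufficientness postulates for Gibbs-type priors and hierarchical generalizations. *Statist. Sci.* **32**.

[2] Bissiri, P.G., Corradin, R. and Ongaro, A. (2026). Nonparametric Bayesian inference for the Gini–Simpson index. arXiv:2607.25737.

[3] Diaconis, P. and Ylvisaker, D. (1979). Conjugate priors for exponential families. *Ann. Statist.* **7** 269–281.

[4] El-Dakkak, O. and Peccati, G. (2008). Hoeffding decompositions and urn sequences. *Ann. Probab.* **36**.

[5] El-Dakkak, O., Peccati, G. and Prünster, I. Exchangeable Hoeffding decompositions over finite sets: a combinatorial characterization and counterexamples. arXiv:1205.5138.

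[6] Griffiths, R.C., Ruggiero, M., Spanò, D. and Zhou, Y. Dual process in the two-parameter Poisson–Dirichlet diffusion. arXiv:2102.08520.

[7] Griffiths, R.C. and Spanò, D. (2011). Multivariate Jacobi and Laguerre polynomials, infinite-dimensional extensions, and their probabilistic connections with multivariate Hahn and Meixner polynomials. *Bernoulli* **17** 1095–1125.

[8] Griffiths, R.C. and Spanò, D. (2013). Orthogonal polynomial kernels and canonical correlations for Dirichlet measures. *Bernoulli* **19**. arXiv:1003.5131.

[9] Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.* **19** 293–325.

[10] Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* **58** 13–30.

[11] Kingman, J.F.C. (1978). The representation of partition structures. *J. London Math. Soc.* **18** 374–380.

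[12] Olshanski, G. Laguerre and Meixner orthogonal bases in the algebra of symmetric functions. arXiv:1103.5848.

[13] Petrov, L. (2009). A two-parameter family of infinite-dimensional diffusions in the Kingman simplex. *Funct. Anal. Appl.* **43**. arXiv:0708.1930.

[14] Petrov, L. $\mathfrak{sl}(2)$ operators and Markov processes on branching graphs. arXiv:1111.3399.

[15] Pitman, J. (2006). *Combinatorial Stochastic Processes*. Lecture Notes in Math. **1875**. Springer.

[16] Xu, Y. (2005). Monomial orthogonal polynomials of several variables. *J. Approx. Theory* **133** 1–37.

[17] Zabell, S.L. (1997). The continuum of inductive methods revisited. In *The Cosmos of Science* (J. Earman and J.D. Norton, eds.). Univ. Pittsburgh Press.
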